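\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\title{Termination of String Rewriting with Two Rules is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that termination is undecidable for string rewriting systems with
two rules over a two-letter alphabet. The best previous bound, due to
Matiyasevich and S\'enizergues, was three rules. One of our rules is
length-decreasing and erases instructions that are not needed. The other
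executes an instruction and inserts a new copy of the whole program.
We first reduce the halting problem to the existence of certain infinite
labelled strips. The result is then obtained by showing that
(a) every strip gives a looping derivation, and
(b) every infinite derivation, from an arbitrary string, gives a strip.
For (b) we mark positions by their origin and study the derivation once a
non-increasing measure has become constant, a method that was used before to
decide termination of right-flat right-linear term rewriting.
The existence of loops is also shown to be undecidable for two rules.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A string rewriting system (SRS), or semi-Thue system, is terminating
if no string can be rewritten forever. Very small systems can already hide an
infinite derivation. For instance, the right-hand side of the rule
$ab\to bbaa$ does not contain its left-hand side, and yet the derivation
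$$
\underline{ab}b\;\to\;bba\underline{ab}\;\to\;bb\,abb\,aa
$$
reproduces the initial string and can be repeated. A classical question is how
many rules are needed to make termination undecidable.

Without a bound on the number of rules, undecidability was shown by Huet and
Lankford~\cite{HL78}, and it holds even for rules that do not increase the
length~\cite{Car91}. For terms, one rule that duplicates variables is
enough~\cite{Dau92}, but string rules cannot duplicate their context.
Matiyasevich and S\'enizergues proved in 1996 that termination is undecidable
for SRS with three rules~\cite{MS05}. At the other end, decision procedures
are known for several classes of one-rule SRS~\cite{ZG00,Ges02,MG05}, and the
general one-rule case is part of Problem~21 of the RTA list~\cite{RTA}.
The survey~\cite{Kfo26} of August 2026 still gives three as the best bound,
and asks for the exact boundary as its Open Problem~13.

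This paper settles the case of two rules. The case of one rule, which we do
not settle, is now the only one left.

Termination quantifies over all strings, so it is not enough to simulate a
machine on well-behaved inputs. To control the other inputs we use the method
of Bargu\~n\'o, Godoy, Huntingford and Tiwari~\cite[Sections 4 and 6]{BGHT10}.
They mark every position in a derivation by its origin, and then count
positions of a certain kind. By right-linearity this count cannot increase,
and once it is constant the derivation is so constrained that it can be
replayed from a flat term. They obtain a decision procedure in this way. We use
the same two steps to prove that a reduction is correct.

Our contributions are the following.
\\ (1) In Section~\ref{sec-rules}, we encode an arbitrary finite table of
instructions in two rules over $\{a,b\}$.
\\ (2) In Section~\ref{sec-complete}, we show that an infinite computation of
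bounded width, called a strip, yields a loop of these rules.
\\ (3) In Section~\ref{sec-marking}, we use markings to show that, in any
derivation, all but finitely many applications of the second rule are of three
intended kinds.
\\ (4) In Section~\ref{sec-undec}, we extract a strip from any infinite
derivation, and conclude that termination and the existence of loops are
undecidable for two rules.

Some other ingredients have precedents. Packing all instructions into one long
word and selecting one of them by an offset is the theme of~\cite{MS05}, and of
Neary's binary tag systems~\cite{Nea15}. Our simulation can lose data, and the
idea that a simulation which cannot grow loses data only finitely often is
Mayr's~\cite{May03}. Lemma~\ref{lem-ca} is a variant of results of
Hooper~\cite{Hoo66} and Caron~\cite{Car91}. Very recently, the Post
correspondence problem was shown to be undecidable for four
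pairs~\cite{PCP26}; our proof does not go through that problem.

\section{Preliminaries}\label{sec-prelim}

\noindent Our notation follows~\cite{BO93}. An SRS $R$ over an alphabet
$\Sigma$ is a finite set of rules $l\to r$ with $l,r\in\Sigma^*$. We write
$ulu'\to_R uru'$ for $l\to r\in R$ and $u,u'\in\Sigma^*$, and call this
occurrence of $l$ the \emph{redex} of the step. The transitive closure of
$\to_R$ is $\to_R^+$. A \emph{derivation} is a sequence
$w_0\to_R w_1\to_R\cdots$, and $R$ is \emph{terminating} if every derivation,
from every string, is finite. A \emph{loop} is a derivation $w\to_R^+uwu'$.
An SRS with a loop is not terminating.

A \emph{bounded cellular automaton} consists of a finite set $\Gamma$ and a
partial function
$g:(\Gamma\cup\{\lm\})\times\Gamma\times(\Gamma\cup\{\rmk\})\to\Gamma$, where
$\lm,\rmk\notin\Gamma$ are end markers. It maps a word $c_1\cdots c_n$ with
$n\geq1$ to the word whose $i$-th letter is $g(c_{i-1},c_i,c_{i+1})$, where
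$c_0=\lm$ and $c_{n+1}=\rmk$, provided that these $n$ values are defined. The
automaton is \emph{immortal} if this map can be iterated forever on some word.

\section{Strips and Simplifying Assumptions}\label{sec-strips}

\noindent In this section we put the halting problem into the form that our
rules will simulate. The constructions are routine, and later sections use
only Definition~\ref{def-strip} and Lemma~\ref{lem-strip}.

\begin{defi}\label{def-strip}
A \emph{triple system} consists of a finite set $\Lambda$ of labels, including
five distinct labels $\iota,\alpha,\lm,\rmk,\omega$, and a set
$T\subseteq\Lambda^3$ such that
\begin{enumerate}[({A}1)]
\item if $(x,y,z)\in T$, then $x\neq y$, $z\neq y$, and $z$ is determined by
$(x,y)$;
\item $T$ contains the \emph{initial triple} $(\iota,\lm,\alpha)$, and $\iota$
occurs in no other triple of $T$;
\item if $(x,y,z)\in T$, then $z\neq\omega$, and $y=\omega$ if and only if
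$z=\rmk$.
\end{enumerate}
A \emph{strip} of width $W\geq1$ is a family of labels $s(i,t)$, for
$-1\leq i\leq W$ and $t\equiv i\pmod 2$, such that for all sufficiently large
$t$ we have $s(-1,t)=\iota$, $s(W,t)=\omega$, and
$$
\bigl(s(i-1,t-1),\;s(i+1,t-1),\;s(i,t)\bigr)\in T\qquad(0\leq i<W).
$$
We call $i$ the \emph{column} of $s(i,t)$.
\end{defi}

\noindent Strips will be space-time diagrams of cellular automata.

\begin{lemma}\label{lem-ca}
From a Turing machine one can compute a bounded cellular automaton that is
immortal if and only if the machine halts on the blank tape. Moreover,
$g(c,d,e)$ is defined only if $c\neq d$ and $d\neq e$.
\end{lemma}

\begin{proof}
We may assume that the machine is deterministic, works on cells $1,2,\ldots$,
starts on cell $1$, and can halt only on cell $1$. We store its state in the
scanned cell, and let a halting configuration repeat itself. The next content
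of a cell is then a function of that cell and its two neighbours. The letters
of $\Gamma$ have three tracks.

The first track is a bit that never changes, and $g$ is undefined if two
adjacent cells have the same bit. This gives the last statement.

The second track must spell a word of $0^*\{\rightarrow,\leftarrow\}1^*$. This
is a condition on adjacent pairs of cells and end markers, and $g$ is undefined
where it fails. At each step the arrow moves one cell in its direction, except
that it turns around in place when it faces an end marker.

The third track simulates the machine, reading $\rmk$ as a blank, with two
exceptions. First, a cell that carries $\rightarrow$, or whose left neighbour
does, reads all cells to the right of the arrow as blanks without a state.
Second, when cell $1$ carries $\leftarrow$, the function $g$ is undefined unless
this cell holds the halting state. If it does, the cell is reset to its initial
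content.

Consider a word of length $n$ just after a reset. By induction on $t<n$, after
$t$ further steps the arrow is on cell $t+1$, and cells $1,\ldots,t+1$ agree with
the computation of the machine on the blank tape at time $t$. From then on, until
the arrow is back, all $n$ cells agree with this computation, unless the machine
leaves them, in which case no cell holds a state. So a second reset is possible
only if the machine halts. An infinite run contains two resets, which proves one
direction. Conversely, if the machine halts in fewer than $n$ steps, then on
words of length $n$ with alternating bits every reset is followed by another.
\end{proof}

\begin{lemma}\label{lem-strip}
From a Turing machine one can compute a triple system that has a strip if and
only if the machine halts on the blank tape.
\end{lemma}

\begin{proof}
Let $(\Gamma,g)$ be given by Lemma~\ref{lem-ca}. The labels are
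$\iota,\alpha,\lm,\rmk,\omega$, the letters of $\Gamma$, and the \emph{pairs}
$[c,d]$ with $c\in\Gamma\cup\{\lm\}$, $d\in\Gamma\cup\{\rmk\}$, $c\neq d$ and
$(c,d)\neq(\lm,\rmk)$. The set $T$ consists of all the following triples whose
components are defined:
$$
(\iota,\lm,\alpha),\quad(\alpha,[\lm,d],\lm),\quad(c,d,[c,d]),\quad
([c,d],[d,e],g(c,d,e)),\quad([c,\rmk],\omega,\rmk).
$$
Conditions (A1)--(A3) hold by inspection. An infinite run on words
$c_1\cdots c_n$ gives a strip of width $2n+4$, whose labels for odd and even
$t$ are, respectively,
$$
\iota,\;\lm,\;c_1,\ldots,c_n,\;\rmk\qquad\text{and}\qquad
\alpha,\;[\lm,c_1],\;[c_1,c_2],\ldots,[c_n,\rmk],\;\omega.
$$
Conversely, consider a strip, for large $t$. By (A2), columns $0$ and $1$ hold
$\alpha$ and $\lm$. In a triple $(x,y,z)\in T$, the label $y$ is a pair if
$z\in\Gamma\cup\{\lm\}$, it is in $\Gamma\cup\{\rmk\}$ if $z$ is a pair, and it
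is $\omega$ if $z=\rmk$. Also, $\omega$ occurs only in column $W$. By induction
on the column, the strip has the displayed form, with $n\geq1$ since
$[\lm,\rmk]$ is not a label. The triples of the third and fourth kinds then say
that the words $c_1\cdots c_n$ form an infinite run.
\end{proof}

\section{The Two Rules}\label{sec-rules}

\noindent From now on we fix a triple system $(\Lambda,T)$. Let
$K=2^{|\Lambda|+2}\geq128$ and $k=10K$. Choose a bijection
$v:\Lambda\to\{8,16,32,\ldots,K\}$ with
$$
v(\alpha)=8,\qquad v(\rmk)=K/2,\qquad v(\iota)=K,
$$
and put $\delta=v(\iota)-v(\lm)$, so that $3K/4\leq\delta\leq K-16$. As the
values are distinct powers of two,
\begin{equation}\label{eq-sidon}
v(x)-v(y)=v(x')-v(y')\neq0\quad\text{implies}\quad x=x'\text{ and }y=y'.
\end{equation}

We read a string over $\{a,b\}$ as a sequence of points with integer heights.
Write $X$ for $ab$. A \emph{point} is an occurrence of $b$ that does not directly
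follow an $a$. A \emph{barrier} is an occurrence of $a$ that is not directly
followed by a $b$. Every string splits uniquely into copies of $X$, points and
barriers. If two points are separated by copies of $X$ only, then the left one is
the \emph{predecessor} of the right one, which is its \emph{successor}. The
\emph{gap} of a point is $j-k$, where $j$ is the number of consecutive copies of
$X$ directly before it. For $d>-k$ we write $\gp d=X^{k+d}b$.

Give $a$ the weight $k+1$ and $b$ the weight $-k$, so that $X$ has weight $1$ and
$\gp d$ has weight $d$. The \emph{height} of a point is the total weight of the
prefix that ends with it. If a point has a predecessor, then its gap is its
height minus the height of the predecessor.

The program is a list $M$ of integers. A \emph{ramp} $[p,q]$ is the list
$p,p+1,\ldots,q$. The list $M$ is the concatenation of the following parts.
\begin{enumerate}[(1)]
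\item The \emph{launch key}: the ramp $[\delta-2K+1,\;\delta]$, followed by
$\delta+2$.
\item For each $(x,y,z)\in T$, in decreasing order of $v(x)-v(y)$, an
\emph{entry key}: the ramp
$$[-7K+1+v(x)-v(y),\;-6K+v(z)-v(y)],$$
followed by $-6K+v(z)-v(y)+2$.
\item The \emph{closing key}: the ramp $[-13K+1+v(\rmk)-v(\omega),\;-12K]$.
\item The \emph{tail}: the numbers $-12K+3,\,-12K+6,\ldots,-9K+6$, in steps of
$3$, followed by the ramp $[-9K+9,\;-7K]$. This ramp is the \emph{head}, and its
last element is the \emph{tip}.
\end{enumerate}
We collect the properties of $M$ that will be needed.

\begin{lemma}\label{lem-M}
\leavevmode
\begin{enumerate}[\rm(a)]
\item The first element of each key exceeds that of the next key by at least
$8$. The first entry key is that of the initial triple. All elements of entry
keys lie strictly between $-8K$ and $-5K$. The least element of $M$ is the first
one of the closing key.
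\item An element of $M$ minus the preceding one lies strictly between $-k$ and
$0$ if the element begins a key, and is $1$, $2$ or $3$ otherwise.
\item The ramp of the launch key has $2K$ elements, the head has $2K-8$, and the
ramp of the first entry key has $8$. The ramp of every other key has more than
$K/2$ and fewer than $3K/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $v(x)-v(y)$ are multiples of $8$, and they are distinct for distinct
triples by (A1) and~\eqref{eq-sidon}. In a triple other than the initial one, all
three values lie between $8$ and $K/2$ by (A2), so $|v(x)-v(y)|<K/2<\delta$. The
ramp of an entry key has $K+v(z)-v(x)$ elements, and the closing key has
$K/2+v(\omega)$. The remaining claims are read off the definition.
\end{proof}

Let $M=m_1,\ldots,m_e$. The system $R$ consists of the two rules
\begin{align*}
\E:&& X^{k+4}\,b\;&\to\;X^4,\\
\I:&& b\,\gp1^{2K}X^{k+2}\;&\to\;
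X^{\delta+1}\,b\,\gp{m_2-m_1}\cdots\gp{m_e-m_{e-1}}\,X^{7K+1}\,a.
\end{align*}
The letter $b$ at the start of the left-hand side of $\I$, and the letter $a$ at
the end of its right-hand side, make the effect of this rule depend on the
context. The next lemma describes both rules in terms of points. After it, we
reason almost entirely with points and heights.

\begin{lemma}\label{lem-steps}
An $\E$-step erases one point of gap at least $4$, and any such point can be
erased.

An $\I$-step acts on a \emph{core}, and any core can be acted on. A core is a
sequence of $2K$ successive points with heights $[h-2K+1,h]$, followed by at
least $k+2$ copies of $X$, whose first point either has gap $1$ and a predecessor,
or has gap at least $2$. The step \emph{consumes} the core and replaces it by
successive points with heights $h+m_1,\ldots,h+m_e$. In addition:
\begin{enumerate}[\rm(a)]
\item if the first point of the core has gap $1$, then its predecessor is also
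consumed; otherwise a \emph{left barrier} is created before the new points, and
the first new point has gap $\delta+1-k<0$;
\item if the last point of the core has a successor of gap $2$, then this
successor is also consumed; otherwise a \emph{right barrier} is created after the
new points.
\end{enumerate}
In both kinds of step, all other points remain points and keep their heights. No
redex contains a barrier, and no barrier ever disappears.
\end{lemma}

\begin{proof}
The last letter of an $\E$-redex follows a $b$, so it is a point, of gap at least
$4$. In an $\I$-redex, the factor $\gp1^{2K}$ supplies the core. The leading $b$
is a point if the first point of the core has gap $1$. Otherwise it is the second
letter of a copy of $X$, whose first letter becomes a barrier because the
right-hand side begins with $a$. If the redex is followed by $b$, then this letter
is a point of gap $2$, and it forms a copy of $X$ with the final $a$ of the
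right-hand side. Otherwise that $a$ is a barrier.

Both sides of $\E$ have weight $4$. The left-hand side of $\I$ has weight $2K+2$,
and its right-hand side has weight
$(\delta+1-k)+(m_e-m_1)+(7K+1)+(k+1)=2K+2$. So surviving points keep their
heights. If the prefix before an $\I$-redex has weight $p$, then $h=p-k+2K$, and
the first new point has height $p+\delta+1-k=h+m_1$. Finally, every $a$ in a
left-hand side is followed there by $b$, and both right-hand sides begin with $a$.
This gives the claim on barriers.
\end{proof}

We call the points created by an $\I$-step a \emph{frame}, and $h$ the
\emph{level} $h(G)$ of this frame $G$. We speak of the keys, tail, head and tip
of a frame. The consumed points have heights at least $h-2K$, while the new tip
has height $h-7K$.

\begin{example}
Suppose that a long ramp ends at height $0$ and is followed by three short keys:
$$
\ldots,-2,-1,0,\qquad 9,10,11,13,\qquad 1,2,3,5,\qquad -7,-6,-4.
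$$
Rule $\E$ erases the points $9,10,11,13$ in turn, and stops at $1$. The long ramp
now continues up to $3$, so rule $\I$ applies and creates a frame of level $3$.
Had the long ramp ended at $8$, the first key would have been used, and the level
would have been $11$. Thus the first height in a key is an address, and the end of
its ramp is the value stored at that address.
\end{example}

\section{Looping Derivations from Strips}\label{sec-complete}

\noindent In this section we describe the intended derivations. The label
$s(i,t)$ of a strip is represented by a frame of level
$$L(i,t)=v(s(i,t))-6Kt.$$
A sweep starts at the launch key of the leftmost frame. Each new head selects an
entry key in the next old frame, and the last one selects a closing key.

\begin{lemma}\label{lem-complete}
If $(\Lambda,T)$ has a strip, then $R$ has a loop.
\end{lemma}

\begin{proof}
Let $s$ be a strip of width $W$, and let $t$ be large and even. A
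\emph{$t$-row} is a string without barriers that begins with $X^{k+2}b$, ends with
a point, and whose points form frames $U_1,\ldots,U_W$, in this order, with
$h(U_i)=L(i,t+i)$. Here heights are taken up to a common additive constant, and
each $U_i$ may lack a final part of its head. A $t$-row exists: if all heads are
complete, then the first point of $U_{i+1}$ must have a gap greater than $-2K$,
and all such gaps can be written.

We show that any $t$-row rewrites to a string containing a $(t+2)$-row. First
apply $\I$ to the launch key of $U_1$. Since $s(1,t+1)=\lm$ by (A2), this creates
a frame $G_{-1}$ of level $L(1,t+1)+\delta=L(-1,t+1)$, directly before the rest of
$U_1$.

For $i=0,\ldots,W-1$ we now create a frame $G_i$ of level $L(i,t+i+2)$, directly
before the rest of $U_{i+1}$. Let
$$(x,y,z)=\bigl(s(i-1,t+i+1),\;s(i+1,t+i+1),\;s(i,t+i+2)\bigr)\in T.$$
If $i\geq1$, then $G_{i-1}$ is followed by the rest of $U_i$, which we erase as
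follows. Put $y'=s(i,t+i)$. The tip of $G_{i-1}$ has height
$h(U_i)-13K+v(x)-v(y')$. The triple used for $G_{i-1}$ has $y'$ and $x$ as its
last two components. Since $i<W$, we have $y'\neq\omega$, and hence
$x\notin\{\rmk,\iota\}$, by (A2) and (A3). Therefore
$$v(x)-v(y')\leq K/4-8\leq v(\rmk)-v(\omega)-8.$$
By Lemma~\ref{lem-M}(a), every point of $U_i$ is at least $9$ higher than the tip,
and these points can be erased one after the other.

So, for every $i\geq0$, we reach a string in which $G_{i-1}$ is followed by
$U_{i+1}$, with all its entry keys present. The key of $(x,y,z)$ begins at height
$$h(U_{i+1})-7K+1+v(x)-v(y)=h(G_{i-1})-7K+1,$$
one above the tip. By Lemma~\ref{lem-M}(a), all earlier keys can be erased. By
Lemma~\ref{lem-M}(c), the head and this key then contain a core, and $\I$ creates
a frame of level $h(U_{i+1})-6K+v(z)-v(y)=L(i,t+i+2)$. No right barrier is
created. For $i\geq1$ the triple is not the initial one, so the joint ramp has
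more than $2K+1$ points. Then no left barrier is created either, part of the head
of $G_{i-1}$ survives, and the first point of $G_i$ has gap $\delta+2$.

For $i=W-1$ we have $y=\omega$ and $z=\rmk$. Hence the tip of $G_{W-1}$ has height
$h(U_W)-13K+v(\rmk)-v(\omega)$, one below the closing key of $U_W$. We erase the
remaining entry keys of $U_W$ and apply $\I$. This creates, without a left barrier,
a frame $G_W$ of level $h(U_W)-12K=L(W,t+W+2)$. The frames $G_1,\ldots,G_W$ now
form a $(t+2)$-row.

Rows have a bounded number of points and bounded gaps, so only finitely many
strings are rows. When the construction is iterated, some row occurs twice, and
this gives a loop.
\end{proof}

\section{Markings}\label{sec-marking}

\noindent In this section we fix a derivation $w_0\to_R w_1\to_R\cdots$ from an
arbitrary string. Such a string need not consist of frames, its heights need not
encode labels, and the steps may come in any order. We show that, nevertheless,
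almost all $\I$-steps have one of the shapes seen in Section~\ref{sec-complete}.

As in~\cite{BGHT10}, we record where each position comes from.

\begin{defi}
The points of $w_0$ are marked as \emph{original}. A point created by an $\I$-step
is marked with that step and with its index in $M$. A point keeps its mark as long
as it survives. From now on, a frame always means the set of points created by one
step of the fixed derivation. The \emph{remainder} of a frame in $w_n$ consists of
its surviving points. The first and last point of a frame in $w_n$ are those of its
remainder, and its predecessor is the predecessor of its first point.
\end{defi}

\noindent We say that a frame with a non-empty remainder is \emph{well formed} if
the following hold.
\begin{enumerate}[(W1)]
\item Its remainder is a sequence of successive points, and corresponds to an
interval of the list $M$ that ends in the tail.
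\item Its first point begins a key, or has no predecessor, or has gap at least $4$.
\item Its last point $q$ is the tip, or has no successor, or satisfies the
following for some frame $G$: the height of $q$ is $h(G)-2K-1$ or $h(G)-2K-3$, and
the successor of $q$ lies in the launch key of $G$ or begins the first entry key of
$G$.
\end{enumerate}
In the last alternative of (W3), the successor has gap at least $4$ if it lies in
the launch key, and has a negative gap otherwise.

There are only three ways in which an $\I$-step can touch a well-formed frame.

\begin{lemma}\label{lem-meet}
Let $B$ be the sequence of points consumed by an $\I$-step, and let $F$ be a
well-formed frame that meets $B$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $B$ is the launch key of $F$, and a left barrier is created.
\item $B$ contains the predecessor of $F$ and ends in $F$, and the first point of
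$F$ begins a key. Either this point has gap $1$ and $B\cap F$ is the whole key, or
it has gap $2$ and is the only point of $B\cap F$.
\item $B$ begins in $F$, the set $B\cap F$ is a final part of the head including
the tip, and $B$ contains the successor of the tip, which has gap $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $B$ other than the first has gap $1$, except that the last may have
gap $2$. Suppose that $B$ begins to the left of $F$. Then the first point of $F$
has a predecessor and gap $1$ or $2$. By (W2) it begins a key, and by (W1) this key
and the point after it are present. If the gap is $2$, then $B$ ends there. If it is
$1$, then the core ends where the ramp of the key ends. The next point has gap $2$
and belongs to the key, unless the key is the closing key, in which case the next
point has gap $3$. This gives (ii).

Suppose that $B$ begins in $F$. If the core lies in $F$, then it is the ramp of the
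launch key, by Lemma~\ref{lem-M}(c). No point before it is consumed, so we have (i).
Otherwise the core contains the successor of the last point of $F$, and this
successor has gap $1$. By (W3) the last point is the tip. All points of $B\cap F$
after the first have gap $1$, so $B\cap F$ lies in the head. This gives (iii).
\end{proof}

The next lemma says that frames stay well formed, whatever the original points
around them do.

\begin{lemma}\label{lem-wf}
In every $w_n$, every frame with a non-empty remainder is well formed. Moreover,
suppose that a frame $F$ has a non-empty remainder before and after some step, and
that this step is not of kind {\rm(i)} for $F$. If $F$ has a predecessor after the
step, then it had a predecessor of at least the same height before the step.
\end{lemma}

\begin{proof}
We use induction on $n$. There are no frames in $w_0$, and a frame is well formed
when it is created. Consider a step and an older frame $F$ that survives it.

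We start with the claim on predecessors. An $\E$-step changes the predecessor of $F$
only by erasing it, and then the new one, if there is any, is at least $4$ lower. By
Lemma~\ref{lem-meet}, an $\I$-step that is not of kind (i) for $F$ changes the
predecessor of $F$ only by consuming it. The new one, if there is any, is the new
tip, which is lower than all consumed points.

(W1) By Lemma~\ref{lem-M}(b), only the first point of $F$ can be erased. By
Lemma~\ref{lem-meet}, an $\I$-step removes from $F$ an initial part of the remainder
or a final part of the head.

(W2) If the first point does not change, then the claim on predecessors applies. If
it is erased, then the new first point begins a key or is higher than the erased
one. If it is consumed, then there are three possibilities. After a whole launch or
entry key, the new first point begins a key. After the closing key, it follows a
right barrier and has no predecessor. After a single point of gap $2$, it is $7K+3$
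higher than the new tip.

(W3) Suppose that the last point changes. Then we are in case (iii), and the first
consumed point has gap $1$ or $3$. Let $G$ be the new frame. Either a left barrier
is created, or the first consumed point has height $h(G)-2K$ and the third
alternative of (W3) holds. Now suppose that the last point $q$ does not change. If
$q$ is the tip, or has no successor, then this remains so. In the third alternative,
let $q'$ be the successor of $q$. If $q'$ is erased, then it was in the launch key of
$G$, and the next point of $G$ takes its place. If $q'$ is consumed, then it is the
first consumed point. So case (i) holds for $G$, and a barrier is created after $q$.
In all other steps $q'$ remains the successor.
\end{proof}

We can now name the intended steps. An $\I$-step is
\begin{itemize}
\item a \emph{launch step} if it consumes exactly the launch key of a frame $U$;
\item an \emph{entry step} if it consumes exactly a final part of the head of a frame
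$H$, including the tip, followed by an entry key of a frame $U$;
\item a \emph{closing step} if it consumes exactly such a part of the head of a frame
$H$, followed by the closing key of a frame $U$.
\end{itemize}
We say that the step \emph{uses} this key and this head. A launch step creates a left
barrier, and its frame is called a \emph{launch frame}. A closing step creates a right
barrier. In entry and closing steps the key begins one above the tip. So, by the
definition of $M$, the new frame $G$ satisfies
\begin{align}
h(H)-h(U)&=v(x)-v(y), & h(G)-h(U)&=-6K+v(z)-v(y) \label{eq-entry}\\
\intertext{in an entry step with the key of $(x,y,z)$, and}
h(H)-h(U)&=-6K+v(\rmk)-v(\omega), & h(G)-h(U)&=-12K \label{eq-close}
\end{align}
in a closing step.

\begin{lemma}\label{lem-kinds}
All but finitely many $\I$-steps are launch, entry or closing steps.
\end{lemma}

\begin{proof}
Points are never duplicated, so only finitely many $\I$-steps consume an original
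point. Call these steps, and the frames they create, \emph{exceptional}. In any other
$\I$-step, the first consumed point lies in a frame, for which case (i) or (iii) of
Lemma~\ref{lem-meet} holds. Case (i) is a launch step. In case (iii), the successor of
the tip lies in a frame $U$, for which case (ii) holds with gap $1$. So we have an entry
or closing step, unless the key consumed is the launch key of $U$. In that case the
predecessor of $U$ has height $h(U)+\delta-2K$.

We claim that $U$ is then exceptional. Suppose not. If $U$ was created without a left
barrier, then the first point consumed at its creation lay in a head and had height
$h(U)-2K$. By (W1) and (W2), the predecessor of that point, if any, was lower still. So
at its creation $U$ had either no predecessor or one lower than $h(U)-2K$. By
Lemma~\ref{lem-wf}, this remains true as long as the launch key of $U$ is present, a
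contradiction. There are finitely many exceptional frames, and each has one launch key.
\end{proof}

The head of a frame is used at most once, since its tip is consumed. The last lemma of
this section gives the other restrictions on how a frame can be used.

\begin{lemma}\label{lem-use}
\leavevmode
\begin{enumerate}[\rm(a)]
\item At most one entry key of each frame is used.
\item If a frame is created with a left barrier, then it never loses its first point,
and none of its keys is used. If it is created with a right barrier, then its head is
not used.
\item If the head of a launch frame is used, then it is used in an entry step with the
initial triple, and this step creates a left barrier.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After an entry key of $U$ is used, the launch key of $U$ is gone.
By~\eqref{eq-entry}, the predecessor of $U$ has height
$h(U)-13K+v(z)-v(y)<h(U)-12K$, and by Lemma~\ref{lem-wf} no later predecessor is
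higher. All entry keys of $U$ begin above $h(U)-8K$, so none of them can later follow a
tip with gap $1$.

(b) After a left barrier, the first point has no predecessor and a negative gap. Only a
step that removes this point can change the copies of $X$ before it. The point cannot be
erased, and by Lemma~\ref{lem-meet} it cannot be consumed. A key is used only when it
stands at the beginning of the remainder, so no key is used. Before a right barrier, the
tip never has a successor.

(c) Let $H$ be created from the launch key of $U$. Its tip has height
$h(U)+\delta-7K$, and it is followed by the first entry key of $U$, whose first point has
gap $1$. This point cannot be erased, and by Lemma~\ref{lem-meet} it can be consumed only
together with the tip. By (b), no point of $H$ is ever erased. So when the head is used,
it is complete and is followed by this key. By Lemma~\ref{lem-M}(c), the core then begins
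exactly at the first point of the head. That point has gap $3$, so a left barrier is
created.
\end{proof}

\section{Undecidability of Termination for Two Rules}\label{sec-undec}

\noindent The steps of Lemma~\ref{lem-kinds} need not follow the simulation of
Section~\ref{sec-complete}. One sweep may overtake another, and a low tip may erase many
frames and then match a key by coincidence. To exclude these events we follow the second
step of the method of~\cite{BGHT10}. We define a measure that cannot increase, and we keep
only the part of the derivation on which it is constant.

\begin{lemma}\label{lem-sound}
If $R$ is not terminating, then $(\Lambda,T)$ has a strip.
\end{lemma}

\begin{proof}
Fix an infinite derivation $w_0\to_R w_1\to_R\cdots$. It has infinitely many $\I$-steps,
since $\E$ decreases the length. By Lemma~\ref{lem-kinds}, there is an $n_0$ such that all
$\I$-steps after $w_{n_0}$ are launch, entry or closing steps. Call an entry step a
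\emph{restart} if it uses the head of a launch frame, and \emph{ordinary} otherwise.
Distinct launch steps use keys of distinct frames, and by Lemma~\ref{lem-use}(b) these are
not launch frames. Hence there are infinitely many entry or closing steps.

\medskip\noindent\emph{The measure.}
Call the collection of entry keys of a frame its \emph{table}. Among the frames created up
to $w_n$, a table is \emph{live} in $w_n$ if one of its keys is used after $w_n$. A head is
\emph{live} in $w_n$ if it is used after $w_n$ and does not belong to a launch frame. Let
$\|w_n\|$ be the number of live tables and live heads. We list these items from left to
right, the table of a frame before its head. For $n\geq n_0$, Lemma~\ref{lem-use} shows that
the list changes as follows.
\begin{itemize}
\item An $\E$-step or a launch step does not change it.
\item An ordinary step removes a head and the table that comes next in the list. In their
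place it puts at most the new table followed by the new head.
\item A restart removes a table. Since it creates a left barrier, it puts at most the new
head in its place.
\item A closing step removes a head, which is live by Lemma~\ref{lem-use}(c). Since it
creates a right barrier, it puts at most the new table in its place.
\end{itemize}
So $\|w_n\|$ is non-increasing and positive, and it is constant from some $n_1\geq n_0$ on.
From then on, ``at most'' can be replaced by ``exactly'' in all three cases. The list
therefore has a fixed number of \emph{slots}. Every live item is eventually used, so every
slot alternates forever between holding a head and holding a table.

\medskip\noindent\emph{The grid of steps.}
We consider only steps after $w_{n_1}$. A head in the last slot can be used only by a
closing step, and a table in the first slot only by a restart. Let $j$ be the first slot in
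which a closing step occurs, and let $j'$ be the last slot with $j'\leq j$ in which a restart
occurs. Once these two steps have taken place, their barriers prevent any ordinary step on
slots $j,j+1$ or on slots $j'-1,j'$. We move past these two steps, and renumber the slots
$j',\ldots,j$ as $1,\ldots,W$.

The remaining steps on these slots fall into $W+1$ columns. Column $0$ consists of the
restarts in slot $1$. For $0<i<W$, column $i$ consists of the ordinary steps on slots
$i,i+1$. Column $W$ consists of the closing steps in slot $W$. Slot $i$ holds alternately a
head, created in column $i-1$ and used in column $i$, and a table, created in column $i$ and
used in column $i-1$. Hence the steps of columns $i-1$ and $i$ alternate.

Name the frames created in column $0$ as $G(0,0),G(0,2),G(0,4),\ldots$. For $1\leq i\leq W$,
let $G(i,t)$ be the frame created by the step that uses the head of $G(i-1,t-1)$. Let
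$G(-1,t-1)$ be the launch frame whose head is used to create $G(0,t)$. By the alternation,
for large $t$ and $0\leq i<W$, the frame $G(i,t)$ is created from the head of $G(i-1,t-1)$
and an entry key of $G(i+1,t-1)$.

The closing key used to create $G(W,t)$ is that of $G(W,t-2)$. Indeed, when $G(W-1,t-1)$ is
created, the only points between its tip and the right barrier of $G(W,t-2)$ belong to
$G(W,t-2)$. They no longer include the launch key, so they contain no core, and no frame is
created among them before that tip is consumed.

\medskip\noindent\emph{The labels.}
Put $\eta(i,t)=h(G(i,t))+6Kt+c$, for a constant $c$. All statements below are for
sufficiently large $t$. By~\eqref{eq-close}, $\eta(W,t)$ does not depend on $t$. We choose $c$
so that $\eta(W,t)=v(\omega)$, and then~\eqref{eq-close} also gives $\eta(W-1,t-1)=v(\rmk)$.
For $0\leq i<W$, let $(x,y,z)$ be the triple whose key is used to create $G(i,t)$.
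By~\eqref{eq-entry},
\begin{align*}
\eta(i,t)-\eta(i+1,t-1)&=v(z)-v(y),\\
\eta(i-1,t-1)-\eta(i+1,t-1)&=v(x)-v(y).
\end{align*}
Suppose that the values of $\eta$ in columns $i$ and $i+1$ belong to $v(\Lambda)$, as is the
case for $i=W-1$. Since $z\neq y$, the first equation and~\eqref{eq-sidon} give
$\eta(i,t)=v(z)$ and $\eta(i+1,t-1)=v(y)$. The second equation then gives
$\eta(i-1,t-1)=v(x)$, so the values in column $i-1$ also belong to $v(\Lambda)$.

By downward induction on $i$, the labels $s(i,t)=v^{-1}(\eta(i,t))$ are defined for
$-1\leq i\leq W$, and $(s(i-1,t-1),s(i+1,t-1),s(i,t))$ is the triple used to create $G(i,t)$
for $0\leq i<W$. We have $s(W,t)=\omega$ by the choice of $c$, and $s(-1,t)=\iota$ by
Lemma~\ref{lem-use}(c). Thus $s$ is a strip.
\end{proof}

The system $R$ is computable from $(\Lambda,T)$. By Lemmas~\ref{lem-complete}
and~\ref{lem-sound}, it is non-terminating if and only if it has a loop, and this holds if
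and only if $(\Lambda,T)$ has a strip. Together with Lemma~\ref{lem-strip}, this reduces the
halting problem both to non-termination and to the existence of a loop. We have proved our
main result.

\begin{thm}\label{thm-main}
Termination is undecidable for string rewriting systems with two rules over a two-letter
alphabet. It is not even semi-decidable, and this remains true if one of the rules is required
to have the form $(ab)^nb\to(ab)^4$ with $n>4$.\qed
\end{thm}

Since loops can be enumerated, we also obtain the following.

\begin{cor}
The existence of a loop is $\Sigma^0_1$-complete for string rewriting systems with two
rules.\qed
\end{cor}

\noindent\emph{Remark:}
Rule $\E$ is terminating on its own, so $R$ is terminating if and only if no derivation has
infinitely many $\I$-steps. Hence termination of a single string rule relative to a single
length-decreasing rule is undecidable as well.

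\section{Conclusions}

\noindent We have lowered from three to two the number of string rules for which termination
is known to be undecidable, and we have shown that the existence of loops is undecidable for
two rules. Markings and a stabilizing measure were what allowed us to handle arbitrary initial
strings without spending a rule on checking their form. Our simulation has bounded width, so it
gives $\Pi^0_1$-hardness of termination, and we do not know whether the two-rule problem is
$\Pi^0_2$-complete. The construction also depends on a separate rule that discards the unused
part of the program. It therefore does not apply to a single rule, for which decidability of
termination remains open.

\begin{thebibliography}{BGHT10}

\bibitem[BGHT10]{BGHT10}
L.~Bargu\~n\'o, G.~Godoy, E.~Huntingford, and A.~Tiwari.
Termination of rewriting with right-flat rules modulo permutative theories.
\emph{Logical Methods in Computer Science}, 6(3:8):1--20, 2010.

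\bibitem[BO93]{BO93}
R.~V. Book and F.~Otto.
\emph{String-Rewriting Systems}. Springer, 1993.

\bibitem[Car91]{Car91}
A.-C. Caron.
Linear bounded automata and rewrite systems: influence of initial configurations on decision
properties. In \emph{Proc. TAPSOFT (CAAP)}, volume 493 of \emph{LNCS}, 1991.

\bibitem[Dau92]{Dau92}
M.~Dauchet.
Simulation of Turing machines by a regular rewrite rule.
\emph{Theoretical Computer Science}, 103(2):409--420, 1992.

\bibitem[Ges02]{Ges02}
A.~Geser.
Decidability of termination of grid string rewriting rules.
\emph{SIAM Journal on Computing}, 31(4):1156--1168, 2002.

\bibitem[HL78]{HL78}
G.~Huet and D.~S. Lankford.
On the uniform halting problem for term rewriting systems.
Technical Report 283, IRIA, 1978.

\bibitem[Hoo66]{Hoo66}
P.~K. Hooper.
The undecidability of the Turing machine immortality problem.
\emph{Journal of Symbolic Logic}, 31(2):219--234, 1966.

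\bibitem[Kfo26]{Kfo26}
A.~Kfoury.
String rewriting systems: brief introduction and sample of open problems.
arXiv:2608.19397, 2026.

\bibitem[May03]{May03}
R.~Mayr.
Undecidable problems in unreliable computations.
\emph{Theoretical Computer Science}, 297:337--354, 2003.

\bibitem[MG05]{MG05}
W.~Moczyd{\l}owski and A.~Geser.
Termination of single-threaded one-rule semi-Thue systems.
In \emph{Proc. RTA}, volume 3467 of \emph{LNCS}, 2005.

\bibitem[MS05]{MS05}
Yu.~Matiyasevich and G.~S\'enizergues.
Decision problems for semi-Thue systems with a few rules.
\emph{Theoretical Computer Science}, 330(1):145--169, 2005.
Preliminary version in \emph{Proc. LICS}, 1996.

\bibitem[Nea15]{Nea15}
T.~Neary.
Undecidability in binary tag systems and the Post correspondence problem for five pairs of
words. In \emph{Proc. STACS}, volume 30 of \emph{LIPIcs}, 2015.

\bibitem[PCP26]{PCP26}
\emph{The Post correspondence problem with four pairs}.
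arXiv:2612.09469, 2026.

\bibitem[RTA]{RTA}
\emph{The RTA list of open problems}, Problem 21 (posed by M.~Dauchet, 1991) and the
accompanying remark.

\bibitem[ZG00]{ZG00}
H.~Zantema and A.~Geser.
A complete characterization of termination of $0^p1^q\to1^r0^s$.
\emph{Applicable Algebra in Engineering, Communication and Computing}, 11(1):1--25, 2000.

\end{thebibliography}
\end{document}
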